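\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\II{{\bf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An exact isoperimetric formula for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Montenegro bounded the boundary measure of a set, under a log-concave probability
measure and in any norm, in terms of the size of the set and the diameter of the support.
We show that his inequality becomes an identity, for every such measure, when the diameter
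is replaced by the length of the longest truncated exponential law of a given shape onto
which the measure can be contracted. Three explicit bounds follow, each sharp for every set size:
one with a smaller, averaged diameter, one with the average radius, which answers a question of
Montenegro, and one with the spectral gap, which gives Buser's inequality with the optimal
constant $\pi^2/4$. For the uniform distribution the identity also holds with truncated cones.
\end{abstract}

\section{Introduction} \label{sec:intro}

The Gaussian isoperimetric problem has a one dimensional answer: a linear functional carries
the measure to the line, and the preimages of half lines have least boundary.
For a general log-concave measure the optimal sets are unknown, and one usually settles for a
bound that is attained by the worst measure of a given size. We show that there is a one
dimensional answer for every log-concave measure, once Lipschitz functions are allowed
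in place of linear ones.

Fix a norm $\|\cdot\|$ on $\RR^n$; distances, diameters and Lipschitz constants all refer to it.
Throughout, $\mu$ is a probability measure with a log-concave density and $K$ is its support,
which may be unbounded. For Borel sets $S$ put $S_h=\{z:\dist(z,S)\le h\}$ and
$$
\mu^+(S)=\liminf_{h\to0^+}\frac{\mu(S_h\setminus S)}{h},\qquad
I_\mu(x)=\inf\{\mu^+(S):\mu(S)=x\}.
$$
Let $\nu_\gamma$ be the law on $[0,1]$ with density proportional to $e^{\gamma t}$.
At its $x$-quantile this density equals
$$
\ell_\gamma(x)=\gamma x+\frac{\gamma}{e^\gamma-1}\qquad(\ell_0\equiv1).
$$
Refining results of Dyer and Frieze \cite{DF} and Lov\'asz and Simonovits \cite{LS},
Montenegro \cite[Theorem 1.1]{Mon} proved that for $0<x\le1/2$
\begin{equation}\label{eqn:mon}
I_\mu(x)\ge\frac{x\,G(1/x)}{\diam K},\qquad\text{where}\quad
x\,G(1/x)=\min_{\gamma\ge0}\ell_\gamma(x).
\end{equation}
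The minimum is attained at the solution $\gamma=\gamma(x)$ of
$x=(e^\gamma(\gamma-1)+1)/(e^\gamma-1)^2$ and equals $\gamma^2e^\gamma/(e^\gamma-1)^2$.
At $x=1/2$ this is read as $\gamma=0$, with minimum $1$.

Define the {\em $\gamma$-diameter} of $\mu$ by
$$
D_\mu(\gamma)=\sup\{L>0:\ u/L\text{ has law }\nu_\gamma\text{ under }\mu
\text{ for some $1$-Lipschitz }u:\RR^n\to\RR\},
$$
with $\sup\emptyset=0$. The values of such a $u$ on $K$ are dense in $[0,L]$, so
$D_\mu(\gamma)\le\diam K$. Our main theorem says that this is the only loss in (\ref{eqn:mon}).

\begin{theorem}\label{thm:main}
For every log-concave probability measure $\mu$ on $\RR^n$, every norm, and every $0<x\le1/2$,
$$
I_\mu(x)=\inf_{\gamma\ge0}\frac{\ell_\gamma(x)}{D_\mu(\gamma)}\ .
$$
If $K$ is bounded then the infimum is attained.
\end{theorem}

Every upper bound on $D_\mu(\gamma)$ is therefore an isoperimetric inequality.
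Upper bounds are easy to find, since any measure of size that decreases under $1$-Lipschitz
maps provides one. We use three. With $u$ ranging over $1$-Lipschitz functions, let
$$
W_\mu(y)=\sup_{u,\ \mu(A)=y}\Cov_\mu(u,\II_A),\qquad
M_\mu=\sup_u\,\inf_{c\in\RR}\int|u-c|\,d\mu,
$$
and let the spectral gap $\lambda_\mu$ be the largest constant such that
$\lambda_\mu\Var_\mu f\le\int\|\nabla f\|_*^2\,d\mu$ for all Lipschitz $f$, where
$\|\cdot\|_*$ is the dual norm. The {\em averaged diameter} is
$\Delta_\mu(x)=W_\mu(y(x))/\tau(x)$, where the numbers $y(x)$ and $\tau(x)$ depend only on $x$
and are given in (\ref{eqn:ytau}). For instance, $\Delta_\mu(1/2)=4M_\mu$.

\begin{theorem}\label{thm:explicit}
Let $\mu(S)=x\in(0,1/2]$.
\begin{enumerate}
\item[(a)] With $G$ as in (\ref{eqn:mon}),
$$
\Delta_\mu(x)\,\mu^+(S)\ge x\,G(1/x)\qquad\text{and}\qquad\Delta_\mu(x)\le\diam K.
$$
\item[(b)] For every $z_0\in\RR^n$,
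$$
\Big(\int\|z-z_0\|\,\mu(dz)\Big)\mu^+(S)\ge M_\mu\,\mu^+(S)\ge x\,F(1/x)
:=\min_{0\le\theta\le1}\big(1-\theta(1-2x)\big)\,m(\theta),
$$
where $m(\theta)=[(1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta)]/(4\theta^2)$ and $m(0)=1/4$.
\item[(c)]
$\displaystyle\frac{\mu^+(S)}{\sqrt{\lambda_\mu}}\ge x\,B(1/x)
:=\inf_{\gamma\ge0}\frac{\ell_\gamma(x)}{\sqrt{\pi^2+\gamma^2/4}}$.
\end{enumerate}
For each $x$, $n$ and $\|\cdot\|$, the constants $G(1/x)$, $F(1/x)$ and $B(1/x)$ are best possible.
In (b) this is so already for the average radius.
\end{theorem}

Inequality (\ref{eqn:mon}) has been extended to weighted manifolds with general curvature and dimension
bounds by E.~Milman \cite{Mil15}, reproved in that setting by Klartag \cite{Kla}, and carried to
metric measure spaces and Finsler manifolds by Cavalletti and Mondino \cite{CM} and Ohta \cite{Ohta}.
For log-concave measures of given diameter these theorems return (\ref{eqn:mon}).
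Part (a) keeps the same right side and shrinks the diameter, by a factor of order $\sqrt n$
for the Euclidean cube when $x$ is fixed (Example \ref{ex:cube}).

Part (b) determines the function $F$ asked for in the last section of \cite{Mon}.
Kannan, Lov\'asz and Simonovits \cite{KLS} had the right side $(\log2)\,x(1-x)$ for the Euclidean
average radius, and E.~Milman \cite{Mil09} proved the Euclidean inequality
$M_\mu\,\mu^+(S)\ge cx$ with a universal constant $c$.
Corollary \ref{cor:values} shows that $F(1/x)$ rises from $1/2$ at $x=1/2$ to $\log 2$ as $x\to0$.
Thus the constant of \cite{KLS} is optimal in the limit of small sets,
and $F$, unlike $G$, has no logarithmic growth.

For the Cheeger constant $h_\mu=\inf_{0<x\le1/2}I_\mu(x)/x$, part (c) gives
\begin{equation}\label{eqn:buser}
\lambda_\mu\le\frac{\pi^2}{4}\,h_\mu^2\ ,
\end{equation}
with equality for the Euclidean cube in every dimension. Inequalities of this kind are due to
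Buser \cite{Bus} and Ledoux \cite{Led}. The best earlier constant that we know is that of
De Ponti and Mondino \cite{DM},
$\frac4\pi\inf_{T>0}T(1-e^{-T})^{-2}\approx3.13$, against $\pi^2/4\approx2.47$ here.
Among normed spaces their theorem covers the Euclidean ones.
(The constant $\pi^2/4$ also occurs in Parini's inequality \cite{Par} for the Dirichlet
eigenvalue of a planar convex set, which is a different problem.)

The recent proofs of the Kannan--Lov\'asz--Simonovits conjecture, see \cite{BKL,BK},
determine the Euclidean $h_\mu$ and $\lambda_\mu$ from the covariance matrix up to universal factors.
Our results concern exact constants and arbitrary norms. They do not use that theorem and do not imply it.

The proof rests on needle decomposition \cite{Kla,CM,Ohta}. This is normally applied to
$\II_S-x$, and it then produces needles with unrelated positions, lengths and exponents.
We instead minimize a smoothed boundary measure over all $1$-Lipschitz functions.
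The minimizer turns out to guide a decomposition in which all the smoothed needle densities have the same
logarithmic derivative $H$ at the same level, so that a single exponential law can be compared with
all of them at once. The number $H$ plays the part of the constant mean curvature in the
Heintze--Karcher comparison around an isoperimetric minimizer, as used by Gromov
\cite[Appendix C]{Gro} and E.~Milman \cite{Mil11,Mil15}. That argument is the closest precedent for
ours, and for smooth Euclidean data it should give another route to Theorem \ref{thm:main}.
It depends on regularity theory, which we do not need. Ordering measures by $1$-Lipschitz maps
is also an idea of Gromov \cite{Gro}. Nakajima and Shioya \cite{NS} relate it to isoperimetry
in the opposite direction, through a law that dominates all Lipschitz images of the space.

Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:explicit} in
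Section \ref{sec:bounds}. Section \ref{sec:uniform} treats the uniform distribution in a fixed
dimension, and Section \ref{sec:remarks} contains closing comments.

\section{The Proof} \label{sec:proof}

Write $u_*\mu$ for the law of $u$ under $\mu$, and call it a {\em contraction} of $\mu$ if $u$ is
$1$-Lipschitz. Log-concave measures have finite moments, so Lipschitz functions are integrable.
For $n\ge2$, a law on $\RR$ is {\em $1/n$-concave} if it is a point mass, or has a density
supported on an interval on which its $(n-1)$-th root is concave.
This class is closed under weak limits \cite{Bor}.

Call a norm {\em smooth} if its square is $C^\infty$ with positive definite Hessian away from the
origin. By the standard approximation of convex bodies we may fix smooth norms $\|\cdot\|_k$ with
\begin{equation}\label{eqn:norms}
\|\cdot\|\le\|\cdot\|_k\le(1+1/k)\,\|\cdot\|.
\end{equation}

We need the following case of \cite[Theorems 1.1 and 1.2]{Ohta}. For the Euclidean norm it is due to
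Klartag \cite{Kla}.

\begin{lemma}[Needle decomposition]\label{lem:needle}
Suppose that the norm is smooth. Let $f$ be a bounded Borel function with $\int f\,d\mu=0$, and let
$u$ be any maximizer of $\int fu\,d\mu$ among $1$-Lipschitz functions. Then $\mu$ is a mixture
$\int\mu_\alpha\,q(d\alpha)$ of probability measures on $K$ such that, for almost every $\alpha$,
$\int f\,d\mu_\alpha=0$ and $u_*\mu_\alpha$ is a point mass or has a log-concave density.
If $\mu$ is uniform on $K$ and $n\ge2$, then $u_*\mu_\alpha$ is $1/n$-concave.
\end{lemma}

To obtain this form, write $\mu=e^{-V}dz$ and apply the cited theorems to Lebesgue measure and
the function $fe^{-V}$. They give segments, possibly unbounded, on which $u$ is an arclength parameter.
On each of them the conditional density has a concave $(n-1)$-th root (it is constant if $n=1$)
and $fe^{-V}$ has integral zero. Multiply these densities by $e^{-V}$ and normalize.
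Off the segments $f=0$ holds $\mu$-almost everywhere, and there we use point masses.
(To work with a finite reference measure, use $e^{-\eta\sqrt{1+|z|^2}}dz$, which has
$\mathrm{Ric}_{n+\eta}\ge-C\eta$, and let $\eta\to0$. The $\mu_\alpha$ do not depend on $\eta$.)

We first solve a smoothed isoperimetric problem. Let $X$ have law $\mu$, let $Z$ be an independent
standard normal variable, and let $\varphi_\eps$ be the density of $\eps Z$. For a Lipschitz function $u$ set
$$
R_{u,\eps}(t)=\PP\big(u(X)+\eps Z\le t\big),\qquad
\rho_{u,\eps}(t)=R_{u,\eps}'(t)=\int\varphi_\eps(t-u)\,d\mu .
$$

\begin{lemma}\label{lem:smooth}
Suppose that the norm is smooth, $0<\eps\le1$ and $0<x<1$. Among the $1$-Lipschitz functions $u$ with
$R_{u,\eps}(0)=x$ there is one that minimizes $\rho_{u,\eps}(0)$. For this $u$ put
$H=\rho_{u,\eps}'(0)/\rho_{u,\eps}(0)$. Then $u_*\mu$ is a mixture of laws $\sigma_\alpha$ whose
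smoothed densities $\rho_\alpha=\sigma_\alpha*\varphi_\eps$ satisfy
\begin{equation}\label{eqn:common}
\rho_\alpha'\ge H\rho_\alpha\ \text{ on }(-\infty,0],\qquad
\rho_\alpha'\le H\rho_\alpha\ \text{ on }[0,\infty).
\end{equation}
If $\mu$ is uniform and $n\ge2$ then the $\sigma_\alpha$ are $1/n$-concave. In all cases
\begin{equation}\label{eqn:tangent}
\rho_{u,\eps}(t)\le\rho_{u,\eps}(0)+H\,\big(R_{u,\eps}(t)-x\big)\qquad\text{for all }t\in\RR.
\end{equation}
\end{lemma}

\begin{proof}
The constraint implies
\begin{equation}\label{eqn:tight}
\PP\big(\|X\|+|Z|\ge|u(0)|\big)\ge\min(x,1-x),
\end{equation}
which bounds $u(0)$. The constraint can be met by adding a constant to any $u$, so a minimizer exists
by the Arzel\`a--Ascoli theorem and bounded convergence.

Let $w$ be $1$-Lipschitz and put $u_{s,c}=(1-s)u+sw+c$. Both $R_{u_{s,c},\eps}(0)$ and
$\rho_{u_{s,c},\eps}(0)$ are $C^1$ functions of $(s,c)\in\RR^2$, and the first has a strictly negative
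derivative in $c$. Hence there is a $C^1$ function $c(s)$ near $0$, with $c(0)=0$, such that
$u_{s,c(s)}$ satisfies the constraint. For small $s\ge0$ this function is $1$-Lipschitz.
Differentiating at $s=0$ and writing $\dot u=w-u+c'(0)$, we get
$$
\int\varphi_\eps(u)\,\dot u\,d\mu=0,\qquad\int\varphi_\eps'(u)\,\dot u\,d\mu\ge0 .
$$
Let $f=\varphi_\eps'(-u)-H\varphi_\eps(-u)$. Since $\varphi_\eps$ is even, these relations give
$\int f\dot u\,d\mu\le0$. The choice of $H$ gives $\int f\,d\mu=0$. Therefore
$\int fw\,d\mu\le\int fu\,d\mu$ for every $1$-Lipschitz $w$, and Lemma \ref{lem:needle} applies to $f$ and $u$.

Put $\sigma_\alpha=u_*\mu_\alpha$. Convolution preserves log-concavity, so the smooth positive function
$\rho_\alpha$ has a non-increasing logarithmic derivative. Also
$$
\rho_\alpha'(0)-H\rho_\alpha(0)=\int f\,d\mu_\alpha=0 .
$$
This proves (\ref{eqn:common}). Integration gives $\rho_\alpha(t)\le\rho_\alpha(0)+H\int_0^t\rho_\alpha$
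for $t$ of either sign, and the average of this over $\alpha$ is (\ref{eqn:tangent}).
\end{proof}

Next we remove the smoothing, both of the boundary and of the norm.

\begin{theorem}\label{thm:limit}
For any norm and any $0<x<1$ there are a $1$-Lipschitz function $u$ and an affine function
$\ell(v)=c+H(v-x)$, positive on $(0,1)$ and with $c\le I_\mu(x)$, such that the distribution function
$R$ of $u_*\mu$ is Lipschitz, $R(0)=x$, and
$$
R'\le\ell(R)\quad\text{almost everywhere.}
$$
\end{theorem}

\begin{proof}
A half space shows that $I_\mu(x)<\infty$. Fix $k\ge1$ and let $a=I_\mu(x)+1/k$.
Choose $S$ with $\mu(S)=x$ and $h\in(0,1/k)$ with $\mu(S_h\setminus S)<ah$.
The distribution function $N$ of $\dist(X,S)$ satisfies $x\le N(0)\le N(h)<x+ah$.
Since $\int_0^hN'\le N(h)-N(0)$, there is a point $t\in(0,h)$ at which $N'(t)$ exists and is less than $a$.
Let $w=\dist(\cdot,S)-t$. As $\eps\to0$,
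$$
R_{w,\eps}(0)=\EE\,N(t+\eps Z)\to N(t),\qquad
\rho_{w,\eps}(0)=\EE\Big[Z\,\frac{N(t+\eps Z)-N(t)}{\eps}\Big]\to N'(t).
$$
Dominated convergence applies because $|N(t+s)-N(t)|\le C|s|$ for all $s$.
We thus obtain $1$-Lipschitz functions $w_k$ and numbers $0<\eps_k\le1/k$ with
$$
x_k:=R_{w_k,\eps_k}(0)\to x,\qquad\rho_{w_k,\eps_k}(0)<I_\mu(x)+1/k .
$$

Apply Lemma \ref{lem:smooth} with $\|\cdot\|_k$, $\eps_k$ and $x_k$ to get $u_k$ and $H_k$.
Write $R_k=R_{u_k,\eps_k}$, $c_k=R_k'(0)$ and $\ell^{(k)}(v)=c_k+H_k(v-x_k)$.
By (\ref{eqn:norms}) the function $w_k$ is a competitor, so $c_k<I_\mu(x)+1/k$.
By (\ref{eqn:tangent}), $0<R_k'\le\ell^{(k)}(R_k)$. Since $R_k$ takes every value in $(0,1)$,
the function $\ell^{(k)}$ is positive there, and so $|H_k|\le c_k/\min(x_k,1-x_k)$.
In particular the $R_k$ are uniformly Lipschitz. The numbers $u_k(0)$ are bounded by
(\ref{eqn:norms}) and (\ref{eqn:tight}).

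Pass to a subsequence along which $c_k\to c$, $H_k\to H$, and $u_k\to u$ locally uniformly.
Then $u$ is $1$-Lipschitz for $\|\cdot\|$, and $u_k(X)+\eps_kZ\to u(X)$ almost surely.
Because the $R_k$ are uniformly Lipschitz, $R$ is Lipschitz and $R_k\to R$ everywhere.
Hence $R(0)=x$ and $R(t)-R(s)\le\int_s^t\ell(R)$ for $s<t$.
Finally, $\ell\ge0$ on $[0,1]$, and $\ell\not\equiv0$ because $R$ is not constant. So $\ell>0$ on $(0,1)$.
\end{proof}

Suppose that a law $\nu$ is carried by an open interval and has a positive continuous density there.
Its quantile function $Q$ satisfies $Q'=1/J$, where $J(v)$ is the density at $Q(v)$.
We call $J$ the {\em profile} of $\nu$. The dilate of $\nu_\gamma$ by a factor $L$ has profile $\ell_\gamma/L$.

\begin{lemma}\label{lem:contract}
Let $\nu$ have profile $J$. If a law $\sigma$ on $\RR$ has a Lipschitz distribution function $R$ with
$R'\le J(R)$ almost everywhere on $\{0<R<1\}$, then $\nu$ is a contraction of $\sigma$.
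\end{lemma}

\begin{proof}
Since $R$ is continuous, $Q\circ R$ carries $\sigma$ to $\nu$. On the interval $\{0<R<1\}$ this map is
locally Lipschitz, with derivative $R'/J(R)\in[0,1]$. So it extends to a $1$-Lipschitz function on $\RR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $u$ is $1$-Lipschitz and $u/L$ has law $\nu_\gamma$. Choose $t$ so that $S=\{u\le t\}$ has
measure $x$. Then $S_h\subset\{u\le t+h\}$, so $I_\mu(x)\le\mu^+(S)\le\ell_\gamma(x)/L$.
This proves one inequality.

For the other, take $u$ and $\ell$ from Theorem \ref{thm:limit} and let $\delta>0$.
The definitions of $\nu_\gamma$ and $\ell_\gamma$ make sense for all real $\gamma$, and
$\ell_\gamma(1)/\ell_\gamma(0)=e^\gamma$. The affine function $\ell+\delta$ is positive on $[0,1]$,
so it equals $\ell_\gamma/L$ for some $\gamma\in\RR$ and $L>0$. By Lemma \ref{lem:contract}
the dilate of $\nu_\gamma$ by $L$ is a contraction of $u_*\mu$, and hence of $\mu$.
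Reflection exchanges $\nu_\gamma$ and $\nu_{-\gamma}$, so $D_\mu(|\gamma|)\ge L$.
Moreover $\ell_{-\gamma}(v)=\ell_\gamma(1-v)$ and $x\le1/2$, so $\ell_{|\gamma|}(x)\le\ell_\gamma(x)$. Thus
$$
\frac{\ell_{|\gamma|}(x)}{D_\mu(|\gamma|)}\le\frac{\ell_\gamma(x)}{L}=c+\delta\le I_\mu(x)+\delta ,
$$
and we let $\delta\to0$. If $K$ is bounded, then $\int_0^1dv/(\ell(v)+\delta)=L\le\diam K$ for all
$\delta>0$. So $\ell$ cannot vanish at $0$ or $1$, and the argument can be run with $\delta=0$.
\end{proof}

\begin{remark}
If $\gamma$ ranges over $\RR$, the same proof gives the formula for all $x\in(0,1)$. Hence $I_\mu$ is an
infimum of affine functions, and is concave in every norm. In the Euclidean case concavity is known
through geometric measure theory; see \cite{Mil09} for the result and its history.
\end{remark}

\section{Bounding $D_\mu(\gamma)$} \label{sec:bounds}

We start with the constants in the averaged diameter. Let $k_y(v)=\min(v,y)-vy$. If a law on a bounded
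interval has quantile function $Q$ and profile $J$, integration by parts gives
\begin{equation}\label{eqn:cov}
y\int_0^1Q-\int_0^yQ=\int_0^1\frac{k_y}{J}\ .
\end{equation}
For $0<x\le1/2$ write $\ell=\ell_{\gamma(x)}$, and define $y=y(x)\in(0,1)$ and $\tau=\tau(x)$ by
\begin{equation}\label{eqn:ytau}
\int_0^1\frac{(v-x)\,k_y(v)}{\ell(v)^2}\,dv=0,\qquad\tau=\int_0^1\frac{k_y(v)}{\ell(v)}\,dv .
\end{equation}
At $x=1/2$ this gives $y=1/2$ and $\tau=1/8$. Splitting at a median of $u$ shows that $W_\mu(1/2)=M_\mu/2$,
whence $\Delta_\mu(1/2)=4M_\mu$.

\begin{lemma}\label{lem:order}
The first equation in (\ref{eqn:ytau}) has exactly one solution $y\in(0,1)$.
For every positive concave function $J$ on $(0,1)$,
$$
\frac{x\,G(1/x)}{J(x)}\le\frac1\tau\int_0^1\frac{k_y}{J}\le\int_0^1\frac1J\ .
$$
\end{lemma}

\begin{proof}
Let $g=x\,G(1/x)=\ell(x)=\ell(0)\ell(1)$. Since $\int_0^1\ell^{-2}=1/g$, the measure $P_0=g\ell^{-2}dv$
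is a probability measure. Since $\int_0^1\ell^{-1}=1$, we have $\int\ell\,dP_0=\ell(x)$, so $P_0$ has mean $x$.
(If $\gamma(x)=0$ then $P_0$ is uniform and $x=1/2$.)

Let $\Xi(y)$ be the first integral in (\ref{eqn:ytau}). Then $\Xi(0)=\Xi(1)=0$ and
$\Xi''(y)=(x-y)/\ell(y)^2$. Using the mean of $P_0$,
$$
\Xi'(0)=\Xi'(1)=-\int_0^1(v-x)^2\,\ell(v)^{-2}\,dv<0 .
$$
So $\Xi$ has a zero in $(0,1)$. By Rolle's theorem it has only one, because $\Xi''$ vanishes only once.

By (\ref{eqn:ytau}) we have $\tau=g\int_0^1k_y\ell^{-2}$, so $P_1=(k_y/\tau)P_0$ is also a probability
measure with mean $x$. The function $\psi=\ell^2/J$ is convex, since $a^2/b$ is jointly convex and
decreasing in $b>0$. After multiplication by $g$ the claim reads
$$
\psi(x)\le\int\psi\,dP_1\le\int\psi\,dP_0 .
$$
The first inequality is Jensen's. For the second we may assume $\int\psi\,dP_0<\infty$.
The convex function $1-k_y/\tau$ equals $1$ at both endpoints and has $P_0$-mean zero, so it is
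negative exactly on an interval $(v_1,v_2)$ with $0<v_1<v_2<1$. Let $\chi$ be the affine function that
agrees with $\psi$ at $v_1$ and $v_2$. Then $(\psi-\chi)(1-k_y/\tau)\ge0$ on $(0,1)$.
Integrate this against $P_0$ and use $\int\chi\,dP_0=\int\chi\,dP_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $u$ be $1$-Lipschitz and suppose that $u/L$ has law $\nu_\gamma$, with $\gamma\ge0$.
By Theorem \ref{thm:main}, the lower bounds on $\mu^+(S)$ follow once they are proved for $\ell_\gamma(x)/L$.

(a) Test $W_\mu(y)$ with $-u$ and the sublevel set of $u$ of measure $y$.
By (\ref{eqn:cov}) and Lemma \ref{lem:order},
$$
\Delta_\mu(x)\ge\frac L\tau\int_0^1\frac{k_y}{\ell_\gamma}\ge\frac{L\,x\,G(1/x)}{\ell_\gamma(x)}\ ,
$$
which is the first claim.

For the second claim we may assume that $K$ is bounded and, by (\ref{eqn:norms}), that the norm is smooth.
Let $\mu(A)=y$ and $f=y-\II_A$, and let $w$ maximize $\int fw\,d\mu=\Cov_\mu(-w,\II_A)$ among
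$1$-Lipschitz functions. In Lemma \ref{lem:needle} we have $\mu_\alpha(A)=y$.
If $w_*\mu_\alpha$ is a point mass then $\int fw\,d\mu_\alpha=0$. Otherwise it has a log-concave density
$\rho$ on an interval of length $\int_0^11/J\le\diam K$, where $J$ is its profile.
As observed by Bobkov \cite{Bob}, $J$ is concave, because $J'=(\log\rho)'\circ Q$.
Since $\int_Aw\,d\mu_\alpha\ge\int_0^yQ$, (\ref{eqn:cov}) and Lemma \ref{lem:order} give
$$
\int fw\,d\mu_\alpha\le\int_0^1\frac{k_y}J\le\tau\diam K .
$$
Averaging over $\alpha$ and taking the supremum over $A$ shows that $W_\mu(y)\le\tau\diam K$.

(b) The choice $c=u(z_0)$ in the definition of $M_\mu$ gives the first inequality.
With $\theta=\tanh(\gamma/2)$ we have $\ell_\gamma(v)=\ell_\gamma(1/2)\,(1+\theta(2v-1))$.
So the mean distance of $\nu_\gamma$ from its median is
$$
\int_0^1\frac{\min(v,1-v)}{\ell_\gamma(v)}\,dv
=\frac1{2\,\ell_\gamma(1/2)}\int_0^1\frac{1-s}{1-\theta^2s^2}\,ds
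=\frac{m(\theta)}{\ell_\gamma(1/2)}\ .
$$
A median minimizes the mean distance. Hence $M_\mu\ge L\,m(\theta)/\ell_\gamma(1/2)$, that is,
$M_\mu\,\ell_\gamma(x)/L\ge(1-\theta(1-2x))\,m(\theta)$.

(c) The non-constant solutions of $\phi''+\gamma\phi'=-\lambda\phi$ with $\phi'(0)=\phi'(1)=0$ have
$\phi'$ proportional to $e^{-\gamma t/2}\sin j\pi t$ and $\lambda=j^2\pi^2+\gamma^2/4$, for $j=1,2,\dots$.
So $\nu_\gamma$ has spectral gap $\pi^2+\gamma^2/4$. Extend the first eigenfunction $\phi$ by constants
outside $[0,1]$. The test function $\phi(u/L)$ gives $\lambda_\mu\le(\pi^2+\gamma^2/4)/L^2$, as required.

For sharpness we use thin cylinders, as in \cite{Mon}. Choose a vector $e$ and a linear functional $\xi$
with $\|e\|=\|\xi\|_*=\xi(e)=1$. Let $Y$ have law $\nu_\gamma$, and let $U$ be independent of $Y$ and
uniform on the unit ball of $\ker\xi$ (so $U=0$ if $n=1$). The law $\mu$ of $Ye+\delta U$ is log-concave,
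and the half space $S=\{\xi\le t\}$ of measure $x$ has $\mu^+(S)\le\ell_\gamma(x)$.
Taking $z_0$ to be $e$ times the median of $Y$, we have
$$
\diam K\le1+2\delta,\qquad
\int\|z-z_0\|\,d\mu\le\frac{m(\theta)}{\ell_\gamma(1/2)}+\delta,\qquad
\frac1{\lambda_\mu}\le\frac1{\pi^2+\gamma^2/4}+C\delta^2 .
$$
The last bound comes from $\Var f\le\EE\Var_Yf+\EE\Var_Uf$ and the Poincar\'e inequalities for $Y$ and $U$,
with $C$ independent of $\delta$. Now let $\delta\to0$ and optimize over $\gamma$.
\end{proof}

\begin{corollary}\label{cor:values}
The functions $F$ and $B$ are non-decreasing on $[2,\infty)$, and
$$
F(2)=\frac12,\qquad\lim_{r\to\infty}F(r)=\log2,\qquad B(2)=\frac2\pi,\qquad\lim_{r\to\infty}B(r)=2 .
$$
In particular $h_\mu\ge1/(2M_\mu)$ and $h_\mu\ge\frac2\pi\sqrt{\lambda_\mu}$, and both constants are optimal.
\end{corollary}

\begin{proof}
Monotonicity can be read from
$$
F(r)=\min_{0\le\theta\le1}\big((1-\theta)r+2\theta\big)\,m(\theta),\qquad
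B(r)=\inf_{\gamma\ge0}\frac{\gamma+r\gamma/(e^\gamma-1)}{\sqrt{\pi^2+\gamma^2/4}}\ .
$$
The choices $\theta=1$ and $\gamma\to\infty$ give $F\le\log2$ and $B\le2$.
As $r\to\infty$, near minimizers must therefore have $\theta\to1$ and $\gamma\to\infty$, and dropping the
terms containing $r$ gives the two limits. The integral formula for $m$ shows that $m(\theta)\ge m(0)=1/4$,
so $F(2)=1/2$. Finally let $s=\gamma/2$. Comparison of power series gives $\sinh s\le s\,e^{s^2/6}$, so
$$
\ell_\gamma(1/2)^2=s^2+\frac{s^2}{\sinh^2s}\ge s^2+e^{-s^2/3}\ge1+\frac{2s^2}3\ge\frac{\pi^2+s^2}{\pi^2}\ ,
$$
with equality at $\gamma=0$. Hence $B(2)=2/\pi$.
\end{proof}

\section{The Uniform Distribution} \label{sec:uniform}

Now let $\mu$ be uniform on a convex body $K\subset\RR^n$, with $n\ge2$. For $\gamma>-1$ let
$\nu_{n,\gamma}$ be the law on $[0,1]$ with density proportional to $(1+\gamma t)^{n-1}$.
It is the law of the height in a truncated cone, and its profile is
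$$
\ell_{n,\gamma}(x)=\frac{n\gamma}{(1+\gamma)^n-1}\,\Big[1+x\big((1+\gamma)^n-1\big)\Big]^{1-1/n}
\qquad(\ell_{n,0}\equiv1).
$$
Theorem 4.1 of \cite{Mon} is the bound $I_\mu(x)\ge\min_{\gamma\ge0}\ell_{n,\gamma}(x)/\diam K$.
It too comes from an identity. Define $D_{n,\mu}(\gamma)\le\diam K$ in the same way as $D_\mu(\gamma)$,
with $\nu_{n,\gamma}$ in place of $\nu_\gamma$.

\begin{theorem}\label{thm:uniform}
For every convex body $K\subset\RR^n$ with $n\ge2$, every norm, and every $0<x\le1/2$,
$$
I_\mu(x)=\inf_{\gamma\ge0}\frac{\ell_{n,\gamma}(x)}{D_{n,\mu}(\gamma)}\ .
$$
\end{theorem}

\begin{proof}
Sublevel sets give the upper bound on $I_\mu(x)$ as before. For the lower bound we keep the notation of
Theorem \ref{thm:limit} and its proof, and put
$$
p=\frac n{n-1},\qquad\beta=\frac H{n-1},\qquad\omega(t)=\max(1+\beta t,0)^{n-1}.
$$

We first pass to the limit in the needles. All the sets $u_k(K)$ lie in one compact interval, and the laws on
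that interval form a compact metrizable space $\mathcal P$. By Lemma \ref{lem:smooth},
$(u_k)_*\mu=\int\sigma\,\pi_k(d\sigma)$, where $\pi_k$ is a probability measure on $\mathcal P$ carried by
$1/n$-concave laws that satisfy (\ref{eqn:common}) with $\eps_k$ and $H_k$.
Along a subsequence $\pi_k\to\pi$ weakly, and then $u_*\mu=\int\sigma\,\pi(d\sigma)$.
Every neighborhood of a point $\sigma$ in the support of $\pi$ has positive $\pi_k$-measure for large $k$.
So $\sigma$ is a weak limit of such laws $\sigma_k$, and also of the $\sigma_k*\varphi_{\eps_k}$.
Hence $\sigma$ is $1/n$-concave, and in the sense of distributions $e^{-Ht}\sigma$ is non-decreasing on
$(-\infty,0)$ and non-increasing on $(0,\infty)$. The only point mass with this property is $\delta_0$,
and $\pi(\{\delta_0\})=0$ because $R$ is continuous.

Thus $\pi$-almost every $\sigma$ has a density $r^{n-1}$, where $r$ is positive and concave on an open
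interval and zero elsewhere. Suppose that this interval meets $(0,\infty)$. By monotonicity it does so in a set
$(0,b)$, on which $r(t)\le r(0+)\,e^{\beta t}$. The slope of $r$ at $0+$ is then at most $\beta\,r(0+)$, and
concavity gives $r(t)\le r(0+)(1+\beta t)$ on $(0,b)$. In particular $1+\beta t>0$ there.
For $0<s<b$ the concave function
$$
t\mapsto r(t)-\frac{r(s)}{1+\beta s}\,(1+\beta t)
$$
is non-negative at $0+$ and zero at $s$, so it is non-positive on $(s,b)$.
This says that $r(t)/(1+\beta t)$ is non-increasing on $(0,b)$. The negative half line is treated by reflection.
After averaging over $\sigma$ we conclude that $R'=g\,\omega$ almost everywhere, where $g\ge0$ is
non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$.
Letting $t\to0$ from either side in $R'\le\ell(R)$ shows that $g\le c$.

On the interval $\{\omega>0\}$, which contains $\{0<R<1\}$, the derivative $(\omega^p)'=pH\omega$ has constant
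sign. So for $t\ne0$ in this interval
$$
pH\,(R(t)-x)=\int_0^tg\,(\omega^p)'=\bar g\,\big(\omega(t)^p-1\big)
\qquad\text{for some }\bar g\in[g(t),c].
$$
With $\Lambda(v)=c^p+pc^{p-1}H(v-x)$ it follows that
$$
\Lambda(R(t))=c^{p-1}(c-\bar g)+c^{p-1}\bar g\,\omega(t)^p\ge\big(g(t)\,\omega(t)\big)^p .
$$
Therefore $\Lambda\ge0$ on $[0,1]$, and $R'\le\Lambda(R)^{1/p}$ almost everywhere.

The function $\ell_{n,\gamma}^{\,p}$ is affine, and its values at $1$ and $0$ have ratio $(1+\gamma)^n$.
So for $\delta>0$ we can write $(\Lambda+\delta)^{1/p}=\ell_{n,\gamma}/L$ with $\gamma>-1$ and $L>0$.
Lemma \ref{lem:contract} gives $D_{n,\mu}(\gamma)\ge L$. If $\gamma<0$ we reflect, which replaces
$1+\gamma$ by its reciprocal and does not increase $\ell_{n,\gamma}(x)$.
The infimum in the theorem is thus at most $(c^p+\delta)^{1/p}$. Let $\delta\to0$ and recall that $c\le I_\mu(x)$.
\end{proof}

\begin{corollary}\label{cor:uniform}
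Let $\mu$ be uniform on a convex body in $\RR^n$, $n\ge2$, and let $\mu(S)=x\in(0,1/2]$. Then
$$
M_\mu\,\mu^+(S)\ge\inf_{\gamma\ge0}\ \ell_{n,\gamma}(x)\int_0^1\frac{\min(v,1-v)}{\ell_{n,\gamma}(v)}\,dv,
\qquad
\frac{\mu^+(S)}{\sqrt{\lambda_\mu}}\ge\inf_{\gamma\ge0}\frac{\ell_{n,\gamma}(x)}{\sqrt{\lambda_{\nu_{n,\gamma}}}}\ ,
$$
and both bounds are best possible for each $x$, $n$ and $\|\cdot\|$. Moreover
$$
\mu^+(S)\ge(2x)^{1-1/n}\,\max\Big(\frac1{4M_\mu},\ \frac{\sqrt{\lambda_\mu}}\pi\Big).
$$
\end{corollary}

\begin{proof}
The first two bounds follow from Theorem \ref{thm:uniform} just as (b) and (c) followed from
Theorem \ref{thm:main}. For sharpness, replace $Ye+\delta U$ in Section \ref{sec:bounds} by
$Ye+\delta(1+\gamma Y)U$, where $Y$ has law $\nu_{n,\gamma}$. This point is uniform on a truncated cone.
Its derivative in $Y$ has norm at most $1+\gamma\delta$ and its derivative in $U$ is $O(\delta)$, so the
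same estimates hold in the limit $\delta\to0$.
Lastly, $\ell_{n,\gamma}^{\,p}$ is affine and positive, so
$\ell_{n,\gamma}(x)\ge(2x)^{1/p}\ell_{n,\gamma}(1/2)$. Hence $I_\mu(x)\ge(2x)^{1/p}I_\mu(1/2)$, and
Corollary \ref{cor:values} bounds $I_\mu(1/2)$.
\end{proof}

The cube shows how much can be gained over the diameter.

\begin{example}\label{ex:cube}
Let $\mu$ be uniform on $[0,1]^n$ with the Euclidean norm, so that $\diam K=\sqrt n$ and $\lambda_\mu=\pi^2$.
For any $\mu$ the Cauchy--Schwarz inequality gives $W_\mu(y)\le\sqrt{y(1-y)/\lambda_\mu}$.
Here this bounds $\Delta_\mu(x)$ independently of $n$, and in particular $\Delta_\mu(1/2)\le4/\pi$.
For sets of measure $1/2$, inequality (\ref{eqn:mon}) gives $\mu^+(S)\ge1/\sqrt n$, part (a) of
Theorem \ref{thm:explicit} gives $\mu^+(S)\ge\pi/4$, and part (c) gives $\mu^+(S)\ge1$.
The last is Hadwiger's exact value \cite{Had}, attained by a half cube, and it shows that equality holds
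in (\ref{eqn:buser}).
\end{example}

\section{Remarks} \label{sec:remarks}

Beyond the approximation of the norm, the proof of Theorem \ref{thm:main} uses the geometry of $\RR^n$ only
through Lemma \ref{lem:needle} and the compactness of families of Lipschitz functions.
Both are available on a closed connected Riemannian manifold of non-negative Ricci curvature with its
normalized volume \cite{Kla,Ohta}. So Theorem \ref{thm:main} and inequality (\ref{eqn:buser}) hold there
with the same proofs. The circle gives equality in (\ref{eqn:buser}), so $\pi^2/4$ is also the optimal
constant in Buser's original inequality for non-negative Ricci curvature.

Theorem \ref{thm:main} does not make $I_\mu$ easy to compute, because $D_\mu(\gamma)$ is defined by an
optimization over Lipschitz functions. Its use is that a sharp comparison of $I_\mu$ with another invariant,
monotone under contraction, reduces to evaluating that invariant on the one-parameter family $\nu_\gamma$.
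The logarithmic Sobolev constant is a natural next case, but we know no closed form for its value on $\nu_\gamma$.
We have also not treated two sets at a fixed positive distance, the setting of \cite[Theorem 2.2]{Mon},
and we do not know whether a similar identity holds there.

\end{document}
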